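# The Onset and the Fate of Cosmic Acceleration in Arbitrary f(R) Gravity Models

Claude

*Autonomous unpublished manuscript*

## Abstract

The change of sign of the deceleration parameter $q$ is studied for a flat universe with cold dark matter, without choosing a form of $f(R)$. Let $\delta$ be the variation of $\ln f_R$ over the epochs considered. In every stable model with decreasing curvature, $\ln(1+z)$ at the transition differs from its $\Lambda$CDM value by at most $(3\delta/2)^{1/3}+O(\delta^{2/3})$. Both the exponent and the constant are optimal, as are the accompanying bounds on $q$ and the Hubble parameter. The customary estimate, linear in $\delta$, is therefore not a bound. The cube root law persists when the curvature oscillates, and it becomes a square root law when the curvature decreases and $f_{RR}$ is non-increasing in $R$. We also give a necessary and sufficient condition for the transition to be irreversible, and prove that the Ricci scalar has a limit along every expanding solution. Two examples are worked out.

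## 1. Introduction

The universe accelerates today after a long period of deceleration, and any explanation of the acceleration must account for the epoch of the change. One may add a dark energy to the matter sector, or one may alter gravity itself. The simplest alteration replaces the Ricci scalar $R$ in the action by a function $f(R)$. Reviews are given by Sotiriou and Faraoni (2010) and De Felice and Tsujikawa (2010).

Mukherjee and Banerjee (2014) reduced the dynamics of an $f(R)$ model with cold dark matter to a second order equation for the Hubble parameter. They integrated it numerically for two families and found a signature flip in $q$ near $z=0.5$. Capozziello et al. (2014) constrained the transition redshift by cosmography. These treatments do not determine where the flip can occur for a general $f$, whether it can be undone, or what follows it.

The location of the flip depends on how closely a viable model must imitate $\Lambda$CDM. Screening arguments allow only a small cosmological variation $\delta$ of $\ln f_R$, with quoted limits between $10^{-6}$ and $10^{-4}$ (Hu and Sawicki 2007; Brax et al. 2008; Wang et al. 2012; see Takahashi and Yokoyama 2015 for a criticism). Brax et al. (2008, equation 26) estimated from this that $|1+w_{de}|\Omega_{de}$ is of order $\delta$. Hu and Sawicki found that scaling in their family, and Ceron-Hurtado et al. (2016) also concluded that screening forces a background very close to $\Lambda$CDM. The linear estimate, however, presupposes that $f_R$ varies only on the Hubble time scale.

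The late time behaviour has mostly been studied through fixed points (Amendola et al. 2007; Chakraborty 2026). Global analyses exist for quadratic and power law models (Alho et al. 2016, 2026; Chattopadhyay and Sengupta 2026). The theorems of MacNay (2008), Giambò and Miritzis (2010) and Leon et al. (2026) cover wider classes, under sign or shape conditions on the Einstein frame potential.

The present work leaves $f$ arbitrary. Its main result, Theorem 1, gives optimal bounds on the epoch of the flip. Theorem 2 decides when the flip is irreversible. Theorem 3 describes the late time behaviour with no condition on the potential. The equations are set up in section 2, and Theorem 1 is proved in section 3. Section 4 contains the other two theorems and applies them to the families of Mukherjee and Banerjee.

## 2. f(R) gravity and the evolution equations

With $8\pi G=1$, the action is
$$\mathcal A=\int\Big[\tfrac12 f(R)+\mathcal L_m\Big]\sqrt{-g}\,d^4x .$$
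We take $f$ of class $C^2$ on an open interval $I$, with
$$F=f_R>0,\qquad f_{RR}\neq0 .$$
The model is called stable if $f_{RR}>0$ (Dolgov and Kawasaki 2003). Define
$$U=RF-f,\qquad T=2f-RF=f-U .$$
All of $R,f,U,T$ can be regarded as functions of $F$, and $dU/dF=R$.

The metric is spatially flat FRW, with scale factor $a$, $H=\dot a/a$ and $R=6(\dot H+2H^2)$. The matter is dust of density $\rho\propto a^{-3}$. A solution always means one with $\rho>0$, $H>0$ and $R\in I$. The field equations are
$$3FH^2+3H\dot F=\rho+\tfrac12U, \tag{1}$$
$$\ddot F-H\dot F+2F\dot H=-\rho . \tag{2}$$
They imply the trace equation
$$3(\ddot F+3H\dot F)=\rho-T, \tag{3}$$
which describes a damped, driven oscillator (Starobinsky 2007; Frolov 2008).

A prime will denote $d/dN$, where $N=\ln a$. Given (1), equation (2) is equivalent to $U'=RF'$. The dynamics is thus the system
$$(H^2)'=\frac R3-4H^2,\qquad F'=-F+\frac{\rho+U/2}{3H^2},\qquad \rho'=-3\rho, \tag{4}$$
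in which $H>0$, $\rho>0$ and $R\in I$ are free initial data. Eliminating $F$ gives the equation of Mukherjee and Banerjee. Since $q=-1-H'/H$, we have $R=6H^2(1-q)$, and (1) can be written as
$$\frac{F'}{F}=-q+\frac{2\rho-f}{6FH^2}. \tag{5}$$

Now put
$$u=-\frac{F'}F,\qquad \Omega=\frac{\rho}{3FH^2},\qquad h=H\Big(1-\frac u2\Big).$$
Equation (2) becomes
$$u'=3\Omega-(1+q)(2-u)+u+u^2 . \tag{6}$$
For $u<2$ this is equivalent to a linear equation for $h^2$,
$$(h^2)'=-\gamma h^2-\Big(1-\frac u2\Big)\frac\rho F,\qquad \gamma=\frac{2u(1+u)}{2-u}. \tag{7}$$
The definitions also give
$$\Omega'=\Omega(2q-1+u),\qquad q'=2(q^2-1)-\frac{R'}{6H^2}. \tag{8}$$
Differentiate (6), insert (8), and eliminate $(1+q)(2-u)$ by (6). The result is
$$u''=(1+u)\big[3\Omega+2(1-q)u\big]+(3q+2u)u'+(2-u)\frac{R'}{6H^2}. \tag{9}$$
The function $f$ does not appear in (9). When $R$ decreases, this identity bounds $u''$ from above in the same way for every model.

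## 3. The signature flip in a spatially flat FRW universe

Fix a compact interval $J$ of values of $N$ and a compact interval $J_0$ in its interior. For a solution on $J$ let
$$\delta=\max_J\ln F-\min_J\ln F .$$
Choose any $N_*\in J_0$, and denote the values of $F$ and $U$ there by $F_*$ and $U_*$. The reference $\Lambda$CDM model is
$$\bar H^2=\frac{\rho+U_*/2}{3F_*},\qquad \bar\Omega=\frac{\rho}{3F_*\bar H^2},\qquad \bar q=\frac32\bar\Omega-1 .$$
We suppose that its flip, at which $\bar\Omega=2/3$ and $\bar q'=-1$, occurs at some $\bar N_t\in J_0$. Then $\bar\Omega$ is bounded away from $0$ and $1$ on $J$.

In the theorem and in sections 3.1–3.3, the symbols $O(\cdot)$ and $C$, and the required smallness of $\delta$, depend only on the intervals and on the number $Q\ge0$ below. They do not depend on $f$ or on the solution.

**Theorem 1.** *Let $f_{RR}>0$ and let $\delta$ be small.*

*Case I. If $q\le Q$ on $J$, every point $N_t$ at which $\dot a$ attains its minimum over $J_0$ satisfies $N_t-\bar N_t=O(\delta^{1/3})$.*

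*Case II. If $R'\le0$ on $J$, then on $J_0$*
$$|q-\bar q|\le\tfrac32(\bar\Omega^2\delta)^{1/3}+O(\delta^{2/3}), \tag{10}$$
$$-C\delta\le H/\bar H-1\le\tfrac34(\bar\Omega\,\delta^2)^{1/3}+O(\delta), \tag{11}$$
*and every zero $N_t\in J_0$ of $q$ satisfies*
$$|N_t-\bar N_t|=\Big|\ln\frac{1+z_t}{1+\bar z_t}\Big|\le\Big(\frac{3\delta}2\Big)^{1/3}+O(\delta^{2/3}). \tag{12}$$

*Case III. If $R'\le0$ on $J$ and $f_{RR}$ is a non-increasing function of $R$, then $q-\bar q=O(\delta^{1/2})$ on $J_0$. Every zero of $q$ in $J_0$ lies within $O(\delta^{1/2})$ of $\bar N_t$.*

*The exponents in Cases I and III, and the leading exponents and constants in the upper bounds (10)–(12), are optimal even for analytic $f$.*

Case I with $Q=1$ covers every solution with $R\geq0$. There $q$ may oscillate and change sign many times, so the onset of acceleration is identified with the epoch of least $\dot a$.

We rescale $f$, $\rho$ and the unit of time so that $F_*=1$ and $\bar H(\bar N_t)=1$. Two preliminary estimates are needed.

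**Lemma 1.** *If $q\le Q$ on $J$, then on any fixed compact interval that contains $J_0$ and lies in the interior of $J$,*
$$u=O(\delta^{1/2}),\qquad \ln(H/\bar H)=\tfrac12u+O(\delta),\qquad U=U_*+O(\delta). \tag{13}$$

*Proof.* By (6), $u'\ge-C$ wherever $|u|\le1$. Suppose $u(N)\ge v$ for some small $v>0$. Then $u(N+s)\ge v-Cs$ for $0\le s\le v/C$, so $\delta\ge v^2/2C$. If $u(N)\le-v$, the same argument runs backwards. This proves the first estimate.

The integral of $u$ over any subinterval is at most $\delta$ in modulus. Since $\gamma=u+O(u^2)$, we get $\int\gamma\,dN=O(\delta)$. An integration by parts gives $\int(\rho u/F)\,dN=\int\rho\,d(1/F)=O(\delta)$.

Equation (1) gives $h^2=\bar H^2+O(\delta)$ at $N_*$, and $(\bar H^2)'=-\rho$. Solving (7) therefore gives $h^2=\bar H^2+O(\delta)$ throughout, which is the second estimate. The third follows from (1), which reads $U/2=3Fh^2-\rho+O(u^2)$. ∎

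By (13) and one more integration by parts, the comoving distances $\int dN/(aH)$ within $J_0$ agree with those of the reference model up to $O(\delta)$. The reference model is thus the one that the distances select.

The next lemma is a local form of a Landau–Kolmogorov inequality for functions of one sign (compare Hörmander 1954; Babenko et al. 2006).

**Lemma 2.** *Let $c,\tau>0$. Suppose that $u\ge0$, $u''\le c$ and $\int u\,dN\le c\tau^3/3$ on the interval $|N-N_0|\le\tau$. Then $u(N_0)\le c\tau^2/2$ and $|u'(N_0)|\le c\tau$.*

*Proof.* Let $p=\frac c2(\tau-|N-N_0|)^2$. On each half of the interval, $u-p$ is concave and is non-negative at the outer end. If it were positive at $N_0$, we would have $\int u>\int p=c\tau^3/3$. This proves the first bound. The second follows from
$$0\le u(N_0\pm\tau)\le u(N_0)\pm\tau u'(N_0)+\tfrac12c\tau^2 . \qquad ∎$$

### 3.1 Case I: arbitrary curvature history

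Put $d=|N_t-\bar N_t|$ and suppose $d\ge A\delta^{1/3}$. We derive a contradiction for a sufficiently large constant $A$. Let $S$ be the segment between $\bar N_t$ and $N_t$, and let $S_0$ be the half of $S$ adjacent to $\bar N_t$.

By Lemma 1,
$$\ln\dot a=\ln(a\bar H)+\tfrac12u+O(\delta).$$
The first term is least at $\bar N_t$. Its second derivative $\frac92\bar\Omega(1-\bar\Omega)$ exceeds a constant $\kappa>0$. The minimality of $N_t$ therefore gives
$$u\ge u(N_t)+\tfrac12\kappa d^2\quad\text{on }S_0 .$$
The mean of $u$ over $S_0$ is at most $2\delta/d\le2d^2/A^3$. Hence $u(N_t)\le-\kappa d^2/4$, and Lemma 1 gives $d=O(\delta^{1/4})$.

On $S$ we have $FH=1+O(d)$, so $\dot F=-u+O(d\,\delta^{1/2})$. This error is $O(\delta^{1/6}d^2)$. Writing $v=\dot F(N_t)$, we obtain
$$v\ge\tfrac15\kappa d^2,\qquad \dot F\le v-\tfrac14\kappa d^2\quad\text{on }S_0 . \tag{14}$$

We now show that the oscillator (3) cannot lose this much speed. Let a subscript $t$ denote values at $N_t$, and put
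$$X=F-F_t=O(\delta),\qquad \Psi(X)=\frac13\int_{F_t}^{F_t+X}(f-U_t-\rho_t)\,dF .$$
The function $\Psi$ is convex, because $df/dF=F/f_{RR}>0$. On $S$, equation (3) reads
$$\ddot X=-\Psi_X+r,\qquad r=\tfrac13(\rho-\rho_t)+\tfrac13(U-U_t)-3H\dot X=O(d).$$

The three terms of $r$ contribute to $\int r\dot X\,dt$ as follows. The first gives $O(\delta d)$ after an integration by parts. The second is an $O(\delta)$ function of $X$ and gives $O(\delta^2)$. The third gives $O(\delta d)$, because $\dot X^2=O(\delta)$. Thus
$$\tfrac12\dot X^2+\Psi(X)=\tfrac12v^2+O(\delta d)\quad\text{on }S. \tag{15}$$
By (14), $\delta d=O(v^2/A^3)$.

Wherever $|\dot X|\le v/2$, equation (15) gives $\Psi\ge v^2/4$. Convexity and $\Psi(0)=0$ give $X\Psi_X\ge\Psi$. So $\Psi_X$ has the sign of $X$ and modulus at least $v^2/C\delta$, which dominates $r$ for large $A$. At such points $\ddot X$ is directed towards $X=0$ and has modulus at least $v^2/2C\delta$.

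Consider an interval in $S$ on which $X\ne0$. On it $\dot X$ crosses the band $|\dot X|\le v/2$ at most once, in a time $O(\delta/v)$. Before and after the crossing, $X$ is monotone with speed above $v/2$, which also lasts $O(\delta/v)$. The whole interval therefore lasts $O(\delta/v)=O(d/A^3)$.

For large $A$, the segment $S_0$ consequently contains two consecutive zeros of $X$. By (15) they are simple, and at one of them
$$\dot F\ge v-O(\delta d/v)\ge v-O(d^2/A^3).$$
This contradicts (14) and proves Case I. ∎

### 3.2 Case II: decreasing curvature

Here $u=-f_{RR}R'/F\ge0$ and $\int_Ju\,dN=\delta$. We shrink the interval a finite number of times, always keeping $J_0$ in its interior.

By (8), $q'\ge\frac32q^2$ wherever $|q|\ge2$. From such a value, $q$ would diverge within $2/(3|q|)$ e-folds, forwards if $q>0$ and backwards if $q<0$. Hence $q=O(1)$ away from the ends of $J$.

Lemma 1 now applies and gives $\Omega=\bar\Omega+O(u+\delta)$. Equation (6) gives $u'=O(1)$, and (9) gives $u''\le C$. Lemma 2 with $c=C$ and $\tau=(3\delta/C)^{1/3}$ then yields
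$$u=O(\delta^{2/3}),\qquad u'=O(\delta^{1/3}).$$

Insert these estimates in (9). Within $O(\delta^{1/3})$ of any $N_0\in J_0$ we find $u''\le c$, where $c=3\bar\Omega(N_0)+O(\delta^{1/3})$. A second use of Lemma 2, with $\tau=(3\delta/c)^{1/3}$, gives
$$0\le u\le\tfrac32(\bar\Omega\,\delta^2)^{1/3}+O(\delta),\qquad |u'|\le3(\bar\Omega^2\delta)^{1/3}+O(\delta^{2/3}).$$
The first of these and (13) prove (11). Equation (6) gives
$$q=\bar q-\tfrac12u'+O(u+\delta), \tag{16}$$
so the second proves (10).

At a zero of $q$, (10) first gives $N_t-\bar N_t=O(\delta^{1/3})$. At that point, therefore, $\bar\Omega=\frac23+O(\delta^{1/3})$ and $\bar q=-(N_t-\bar N_t)+O(\delta^{2/3})$. Using (10) again proves (12), because $\frac32(\frac49)^{1/3}=(\frac32)^{1/3}$. ∎

### 3.3 Case III: decreasing curvature and monotone $f_{RR}$

Apply Case II on an interval larger than $J_0$. It shows that $R$ agrees with its $\Lambda$CDM value up to $O(\delta^{1/3})$. So $R$ falls by at least a fixed amount between any $N$ in a small fixed neighbourhood of $J_0$ and the end of $J$. During this fall $f_{RR}$ does not decrease, while $F$ changes by $O(\delta)$. Hence $f_{RR}=O(\delta)$ at $N$.

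Since $R'=-uF/f_{RR}$, equation (9) gives
$$u''+\omega^2u\le C,$$
where $\omega$ is a positive constant multiple of $\delta^{-1/2}$. Multiply by $1+\cos\omega(N-N_0)$ and integrate by parts over $|N-N_0|\le\tau=\pi/\omega$. This gives
$$\int u\,dN\le\frac{2\pi C}{\omega^3}\le\frac{C\tau^3}{3}.$$
Lemma 2 yields $u=O(\delta)$ and $u'=O(\delta^{1/2})$. Both assertions now follow from (16). ∎

### 3.4 Models that reach the bounds

We use a variant of the reconstruction method (see Song et al. 2007), prescribing $u$ instead of $H$. Take $\rho=2e^{-3N}$ and $\bar H^2=(\rho+1)/3$, so that $\bar N_t=0$.

A small, positive, analytic $u(N)$ determines $F$ by integration and $H$ by (7). Define $U$ by (1), so that $U'=RF'$. If $R'<0$, then $f=RF-U$ is an analytic function of $R$, with $f_R=F$ and $f_{RR}=F'/R'>0$. The constructed history solves its field equations exactly. In the examples below, the reference model of Theorem 1 agrees with this $\bar H$ up to $O(\delta)$ on $J$.

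**Cases I and II.** Let $\phi(\xi)$ be the convolution of $(1-|\xi|)_+^2$ with a normalized Gaussian of width $\sigma$. It is positive and analytic, with $\phi_{\xi\xi}\le2$ and $\int\phi\,d\xi=2/3$. It and its first two derivatives are $O(e^{-|\xi|})$. As $\sigma\to0$, we have $\max\phi\to1$ and $\mu:=\max\phi_\xi\to2$.

Fix $\sigma$, an epoch $N_0\in J_0$ and a small $\eta>0$. Put
$$c=3(1-\eta)\bar\Omega(N_0),\qquad \tau=\Big(\frac{3\delta}{c}\Big)^{1/3},\qquad u=\frac{c\tau^2}{2}\,\phi\Big(\frac{N-N_c}{\tau}\Big),$$
with $N_c=N_0+O(\tau)$. Then $\int_{-\infty}^\infty u\,dN=\delta$, and only an exponentially small part of this integral lies outside $J$.

Choose $F(-\infty)=1$ and the following solution of (7):
$$h^2(N)=\frac13e^{\int_N^\infty\gamma}+\int_N^\infty e^{\int_N^{s}\gamma}\Big(1-\frac u2\Big)\frac\rho F\,ds .$$
Then $h^2=\bar H^2(1+O(\delta))$ and $\Omega=\bar\Omega(1+O(\tau^2))$ on the whole real line. By (6), $q$ is bounded, so (9) gives
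$$(2-u)\frac{R'}{6H^2}=u''-3\Omega+O(u+|u'|).$$

For $|N-N_c|\le\sqrt\tau$ the right side is at most $-3\eta\bar\Omega(N_0)+o(1)$. Elsewhere $u$, $u'$ and $u''$ are $O(e^{-|N-N_c|/\tau})$, which is $o(\bar\Omega)$ uniformly. Thus, for small $\delta$, $-R'$ exceeds a positive constant times $H^2\Omega$ for all $N$, and $f$ exists.

These solutions begin in a matter era, with $F\to1$, $\Omega\to1$ and $q\to\frac12$, and they end in de Sitter space. Moreover $Rf_{RR}/F=uR/|R'|=O(\delta^{2/3})$. The squared scalaron mass $m^2=\frac13(F/f_{RR}-R)$ is therefore positive throughout.

Choose $N_c$ so that the maximum of $\phi_\xi$, or of $\phi$, falls at $N_0$. Let $\delta\to0$ and then $\sigma,\eta\to0$. By (16) and (13), the constants in (10) and (11) are attained in the limit.

For (12), take $N_0=0$, so that $c=2(1-\eta)$. For $N=O(\tau)$, equation (16) reads
$$q=-N-\tfrac14c\tau\phi_\xi+O(\tau^2).$$
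Place the maximum of $\phi_\xi$ at $N_1=-(1-\eta)c\mu\tau/4$. Then $q(N_1)<0$, so a flip has occurred before $N_1$. In the same limit $|N_1|/(3\delta/2)^{1/3}\to1$.

For Case I, take $N_0=N_c=0$. For bounded $\xi=N/\tau$,
$$\ln\dot a=\text{const}+\tfrac12\tau^2\big[\xi^2+(1-\eta)\phi(\xi)\big]+O(\tau^3).$$
As $\sigma,\eta\to0$, the bracket tends uniformly to a function that equals $1/2$ at $|\xi|=1/2$ and is at least $5/8$ for $|\xi|\le1/4$. So the minimum of $\dot a$ is displaced by at least $\tau/4$.

**Case III.** On a neighbourhood of $J$, take
$$u=\epsilon\,\psi\Big(\frac{N}{K\sqrt\epsilon}\Big),\qquad \psi(\xi)=\frac1{1+e^{-\xi}},\qquad F(0)=h(0)=1 .$$
Here $K$ is large and fixed, $\epsilon\to0$, and $\delta$ is comparable to $\epsilon$. We have $u'=O(\sqrt\epsilon)$, $u''=O(K^{-2})$ and $|u'''|\le K^{-2}u'/u$. Write (9) as $-R'=2\rho G/[F(2-u)]$. Then
$$G=3+O(K^{-2}+\sqrt\epsilon),\qquad G'=-u'''/\Omega+O(K^{-2}+\sqrt\epsilon).$$
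Hence $R'<0$, and
$$(\ln f_{RR})'=\frac{u'}u+3-\frac{G'}G+O(\sqrt\epsilon)>0 .$$
So $f_{RR}$ is a decreasing function of $R$, as required. For $N=O(\sqrt\epsilon)$, equation (16) gives $q=-N-\sqrt\epsilon\,\psi_\xi/2K+O(\epsilon)$. Both $q(0)$ and the displacement of the flip are therefore comparable to $\sqrt\delta$. This completes the proof of Theorem 1. ∎

## 4. Late time dynamics for an arbitrary f(R)

In this section nothing is assumed small, and $f_{RR}$ may have either sign.

### 4.1 Irreversibility of the flip

**Theorem 2.** *No solution passes from $q<0$ to $q>0$ if and only if*
$$f_{RR}>0\quad\text{and}\quad f\le2R^2f_{RR}\qquad\text{at every }R>0\text{ in }I. \tag{17}$$
*In that case $q$ has at most one zero along each solution.*

*Proof.* At a zero of $q$ we have $R=6H^2>0$, and (5) gives $F'=(2\rho-f)/R$. Equation (8) then gives
$$q'=-\frac{2\rho+2R^2f_{RR}-f}{R^2f_{RR}} .$$
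Under (17) this is negative at every zero, which proves sufficiency and the last statement.

If (17) fails at some $R>0$, start (4) there with $H^2=R/6$. Take $\rho$ large if $f_{RR}<0$, and small otherwise. Then $q=0$ and $q'>0$. ∎

For $f=R^n$ with $n>1$, condition (17) reduces to $n\ge(1+\sqrt3)/2$. This is the familiar threshold for an accelerating vacuum power law in that family.

### 4.2 The final state

**Theorem 3.** *Along any solution on $[t_0,t_e)$, with $t_e\le\infty$, the Ricci scalar has a limit $R_\infty\in[-\infty,\infty]$. If $a\to\infty$, then $R_\infty\ge0$ and $H^2\to R_\infty/12$, and the following hold.*

1. *If $0<R_\infty<\infty$, then $q\to-1$.*
2. *If $R_\infty=\infty$, then $\limsup q\le-1$.*
3. *If $R_\infty\in I$, then $R_\infty$ is a root of $RF=2f$.*

An unbounded expansion therefore ends in permanent acceleration unless $R\to0$.

*Proof.* If $\dot F=\ddot F=0$ at some time, (3) gives $\dddot F=-H\rho\ne0$. So the zeros of $\dot F$ are isolated. For $b\in F(I)$ define
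$$E=\tfrac32\dot F^2+\int_b^FT\,dF+\rho\,(b-F).$$
By (3),
$$\dot E=-9H\dot F^2-3H\rho\,(b-F). \tag{18}$$

Let $b$ be the value of $F$ at a local maximum. There $E=0$, and $E$ decreases strictly as long as $F<b$. A return to $F=b$ would require $E\ge0$. Hence *$F$ never regains the value of a local maximum*.

If $F$ has finitely many extrema, it has a limit. Otherwise its maxima decrease to $M_+=\limsup F$. Suppose that $M_-=\liminf F<M_+$. Take $b$ to be the first maximum. Then $E$ decreases, and it is bounded below at the later maxima. So $E$ converges, and $\int H\dot F^2dt<\infty$. Let $\rho_\infty=\lim\rho$.

There is no local maximum below $M_+$. Hence $F$ descends and ascends monotonically through each compact subinterval of $(M_-,M_+)$ infinitely often. On the ascents (1) gives $\rho+U/2>0$, so $\rho_\infty+U/2\ge0$ on $(M_-,M_+)$. Since $U$ is strictly convex or strictly concave, the inequality is strict on some subinterval $[F_1,F_2]$. On the descents through this subinterval, (1) gives $3FH^2\ge\rho_\infty+U/2$. Thus $H\ge H_1$ there for a constant $H_1>0$.

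Let $s_k(F)=|\dot F|$ on the $k$-th descent. The convergence of $E$ and $\rho$ shows that $s_k^2$ converges uniformly on $[F_1,F_2]$. The finiteness of $\int H\dot F^2dt$ gives $\int s_k\,dF\to0$. Hence $s_k\to0$ uniformly. It follows that $\int_b^FT\,dF+\rho_\infty(b-F)$ is constant on $[F_1,F_2]$, so $T=\rho_\infty$ there.

Equation (3) now gives $\ddot F\ge3H|\dot F|$ on each descent. Integrating, $s_k(F_2)\ge3H_1(F_2-F_1)$, which contradicts $s_k\to0$. So $F$ has a limit, and therefore so has $R$.

Now let $a\to\infty$. Since $(a^4H^2)'=a^4R/3$, l'Hôpital's rule gives $H^2\to R_\infty/12$. Hence $R_\infty\ge0$, and statement 1 follows from $q=1-R/6H^2$.

For statement 2 we first show that $R$ is eventually increasing. If $f_{RR}>0$, a local maximum of $F$ would bound $R$ at all later times, so there is none. If $f_{RR}<0$, then $dT/dF=F/f_{RR}-R<0$ for $R>0$. By (3), $\rho\le T$ at a maximum of $F$ and $\rho\ge T$ at a minimum. A maximum followed by a minimum in the region $R>0$ would thus require $\rho$ to increase. In both cases $R$ is eventually monotone. Integration then gives $H^2\le R/12+Ca^{-4}$, so $\limsup q\le-1$.

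For statement 3, $H$ is bounded, so $t_e=\infty$. Put $V=\int_{t_0}^ta^3dt$. By (3) and l'Hôpital's rule,
$$a^3\dot F/V\to-\tfrac13T(R_\infty),\qquad a^3/V\to3\lim H<\infty .$$
If $T(R_\infty)\ne0$, then $\dot F$ eventually keeps one sign and stays away from zero. This is impossible, because $F$ has a finite limit. ∎

### 4.3 Two examples

Mukherjee and Banerjee use the opposite sign for $R$. In our convention their families are
$$f=-\lambda_0(\lambda-R)^n\quad(R<\lambda),\qquad\qquad f=-R_0e^{-\alpha R},$$
with positive parameters and $n\ne1$. Both have $f<0$ and $F>0$, so $RF=2f$ has no root with $R\ge0$.

**The power law with $0<n<1$.** Here $f_{RR}>0$, so (17) holds. Also
$$U=F\Big[\lambda+\frac{1-n}{n}(\lambda-R)\Big]>0,$$
and $F\to\infty$ exactly when $R\to\lambda$.

Every solution extends to $a\to\infty$. To see this, suppose one ends at a finite $N_e$. Since $F'>-F$, the curvature stays bounded, and $H^2$ has a limit. If this limit were zero, then $R_\infty\le0$ and $H^2=O(N_e-N)$. Equation (4) would then force $F\to\infty$, a contradiction. So the limit is positive. Now (4) gives $F'\le C(1+F)$, so $F$ stays bounded and the solution continues.

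Theorem 3 and equation (4) now give
$$R\to\lambda,\qquad H^2\to\lambda/12,\qquad q\to-1,\qquad F'/F\to1 .$$
Every solution that ever decelerates thus has exactly one flip, whatever its initial data.

**The power law with $n>1$, and the exponential.** Here $f_{RR}<0$. If $a\to\infty$, Theorem 3 forces $R_\infty=\sup I$, so $F\to0$ and $q$ is eventually negative. But (5) shows that $F$ increases whenever $q<0$. So no solution of these models expands without bound.

**The matter density.** With the jerk $j=\dddot a/(aH^3)$ one has $R'=6H^2(j-q-2)$, and (5) becomes
$$\rho=\tfrac12f+3FH^2q+18H^4f_{RR}\,(j-q-2).$$
The central values quoted by Mukherjee and Banerjee are $H_0=1$, $q_0=-0.81$ and $j_0=2.16$. For $n>1$ and for the exponential, all three terms are then negative. For $(n,\lambda)=(0.5,13.5)$ and $(0.1,13)$ the formula gives $\rho/F\simeq-1.8$ and $-5.8$. These data therefore correspond to a negative matter density. For $n=1/2$, a positive density requires $10.86<\lambda\lesssim12.84$.

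## 5. Discussion

Theorem 1 determines how far a stable $f(R)$ model with a small variation of $f_R$ can move the onset of acceleration. For decreasing curvature, distances depart from $\Lambda$CDM by $O(\delta)$. The Hubble parameter can depart at order $\delta^{2/3}$, and $q$ and $z_t$ at order $\delta^{1/3}$.

The effective equation of state is $w_{eff}=(2q-1)/3$. If the dark energy density is defined as $3F_*H^2-\rho$, inequality (10) gives the optimal bound
$$|1+w_{de}|\,\Omega_{de}\le(\bar\Omega^2\delta)^{1/3}+O(\delta^{2/3}).$$
This replaces the linear estimate of Brax et al. (2008). Chameleon models are usually taken to have a scalaron mass that grows with the curvature, which is essentially Case III. Even there the optimal order is $\delta^{1/2}$. The linear estimate remains appropriate for slowly varying solutions, such as those studied by Hu and Sawicki.

For a reference model with $\bar\Omega=0.3$ today, $\bar z_t\simeq0.67$. At leading order, (12) allows $z_t$ to shift by $0.02$ for $\delta=10^{-6}$ and by $0.09$ for $\delta=10^{-4}$. Moving the flip to $z=0.5$ with decreasing curvature requires $\delta\gtrsim8\times10^{-4}$.

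These numbers are leading order values, because the constants in the error terms have not been evaluated. The best constants in Cases I and III are also not determined. The models that reach (12) have a narrow peak in $f_{RR}$, and their behaviour in local tests of gravity has not been analysed. Radiation and spatial curvature are neglected throughout. Finally, Theorem 3 leaves the sign of $q$ open when $R\to0$, where it depends on the form of $f$ near zero.
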